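# R-sectoriality of higher-order elliptic systems from one weighted energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolksdorf proved that elliptic systems of order $2m$, with bounded measurable coefficients and mixed boundary conditions, are $\mathcal R$-sectorial on $L^p$ for $p$ slightly beyond the Sobolev range. We give a short elementary proof. We test the equation with the weight $|x-y|^{-\sigma}e^{-\delta|x-y|}$, and then apply Hölder's inequality and the scalar maximal theorem. The proof also shows that the range of $p$ can be chosen independently of the sector.

## 1. Introduction

### Setting

Let $d\ge2$ and $m,N\ge1$. Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $D_1,\dots,D_N\subset\partial\Omega$ be closed. Put
$$D=\bigcap_iD_i,\qquad \Gamma=\overline{\partial\Omega\setminus D},\qquad Q=(-1,1)^d.$$
We assume that there is $M\ge1$ such that every $x_0\in\Gamma$ has an open neighbourhood $U$ and a bijection $\Phi:U\to Q$ with
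$$\Phi,\ \Phi^{-1}\ \text{ $M$-Lipschitz},\qquad \Phi(x_0)=0,\qquad \Phi(U\cap\Omega)=Q\cap\{\xi_d>0\}.$$

For a closed set $E$, let $C_E^\infty$ consist of the restrictions to $\Omega$ of those functions in $C_c^\infty(\mathbb R^d)$ whose support misses $E$. Let $V$ be the closure of $\prod_iC^\infty_{D_i}$ in $W^{m,2}(\Omega;\mathbb C^N)$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and set
$$g_v=\Big(\sum_{|\alpha|\le m}|\partial^\alpha v|^2\Big)^{1/2},\qquad \|v\|_V=\|g_v\|.$$
On $V$ consider the form
$$\mathfrak a(u,v)=\sum_{i,j=1}^N\sum_{|\alpha|=|\beta|=m}\int_\Omega\mu^{ij}_{\alpha\beta}\,\partial^\beta u_j\,\overline{\partial^\alpha v_i}\,dx .$$
The coefficients are complex and measurable, with $|\mu^{ij}_{\alpha\beta}|\le\Lambda$. We assume Gårding's inequality $\operatorname{Re}\mathfrak a(v,v)\ge\kappa\|\nabla^mv\|^2$ on $V$, with $\kappa>0$. We call $d,m,N,M,\kappa,\Lambda$ the **data**.

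Let $S_\theta=\{z\ne0:|\arg z|<\theta\}$, with $S_0=(0,\infty)$. The form is closed by Lemma 2(a) below. It therefore defines an operator $A$ on $L^2(\Omega;\mathbb C^N)$ that is sectorial of some angle $\omega<\pi/2$. This means that its spectrum lies in $\overline{S_\omega}$ and that
$$T_\lambda=\lambda(\lambda+A)^{-1}$$
is uniformly bounded on $S_{\pi-\theta}$ for each $\theta\in(\omega,\pi]$.

For $p\ge2$, the realization $A_p$ is the part of $A$ in $L^p$. For $p<2$, it is the closure of $A$ in $L^p$, if this exists. A family of operators on $L^p$ is **$\mathcal R$-bounded** if
$$\Big\|\Big(\sum_n|R_nf_n|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_n|f_n|^2\Big)^{1/2}\Big\|_p \tag{1}$$
for all finite choices of operators $R_n$ in the family and functions $f_n\in L^p$.

**Theorem A** (Tolksdorf [T, Main Theorem 3.1]). *For each $\theta\in[\omega,\pi]$ there is $\varepsilon\ge0$, positive if $\theta>\omega$ and depending only on the data, $\theta$ and $\omega$, with the following property. Let $1<p<\infty$, and if $2m<d$ assume*
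$$\frac{2d}{d+2m}-\varepsilon<p<\frac{2d}{d-2m}+\varepsilon .$$
*Then $A_p$ is closed, densely defined and sectorial of angle $\theta$. For every $\theta'\in(\theta,\pi]$, the family $\{\lambda(\lambda+A_p)^{-1}:\lambda\in S_{\pi-\theta'}\}$ is $\mathcal R$-bounded.*

### Previous proofs

To my knowledge, [T] contains the only proof in this generality. It uses:

- higher-order Sobolev extension theorems and Gagliardo–Nirenberg inequalities;
- a two-stage Caccioppoli inequality following Barton [Ba];
- $\ell^2$-valued local Sobolev inequalities;
- Gehring's lemma, which produces $\varepsilon$;
- a Banach-valued version of Shen's extrapolation theorem [Sh].

Another route uses off-diagonal estimates, following Davies [D] and Blunck–Kunstmann [BK]. With the Sobolev embedding it gives the range $|1/2-1/p|<m/d$. To go further, one usually adds Meyers-type estimates, often obtained from Šneĭberg's stability theorem; see [Au] and, for a recent instance, [H]. For $m=1$ and mixed boundary conditions, Egert [E1] obtains $\varepsilon>0$ by off-diagonal methods when the Dirichlet parts are also Ahlfors regular.

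There are more direct ways past the Sobolev exponent in special second-order cases. For scalar equations one can use $p$-ellipticity [E2, EHRT]. For strongly elliptic systems on $\mathbb R^d$, or on $C^1$ domains with Dirichlet conditions, Böhnlein and Egert [BE] use Stein interpolation with Gaussian kernel bounds. These works give further information, such as explicit exponents, but they do not cover Theorem A.

### What is new

The main contribution is the proof. It uses none of the five tools listed above, and no semigroups or operator interpolation. Its central step is one $L^2$ estimate with the weight
$$|x-y|^{-\sigma}e^{-\delta|x-y|}.$$
The exponential factor gives decay at infinity, as usual. The singular factor can be added at little cost because of Hardy's inequality. It replaces $d$ by $d-2\sigma$ in the Sobolev exponent, and this is the source of $\varepsilon$.

The proof gives a slightly stronger statement.

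**Theorem B.** *There is $\sigma\in[0,\frac12]$, depending only on the data and positive if $2m<d$, with the following property. Let $1<p<\infty$ satisfy*
$$\Big|\frac12-\frac1p\Big|<\frac m{d-2\sigma}. \tag{2}$$
*Then $A_p$ exists and is closed and densely defined. Moreover, let $\Sigma\subset\mathbb C\setminus\{0\}$ be any set on which $\lambda+A$ is invertible and $\|T_\lambda\|_{L^2\to L^2}\le K$ for some $K<\infty$. Then $\lambda+A_p$ is invertible for $\lambda\in\Sigma$, and $\{\lambda(\lambda+A_p)^{-1}:\lambda\in\Sigma\}$ is $\mathcal R$-bounded.*

**Theorem B implies Theorem A.** If $2m\ge d$, then (2) holds for every $p\in(1,\infty)$. If $2m<d$, then (2) defines an open interval that depends only on the data and contains $[\frac{2d}{d+2m},\frac{2d}{d-2m}]$. Take $\Sigma=S_{\pi-\theta'}$ for each $\theta'\in(\omega,\pi]$. This proves Theorem A with a single $\varepsilon>0$ for all $\theta$, including $\theta=\omega$.

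Several ideas are borrowed. Conjugation by exponential weights is Davies' method [D]. Power weights for elliptic systems are central to Koshelev's regularity theory [Ko]. That a Morrey-type bound improves the Sobolev exponent is due to Adams [Ad]; the case needed here reduces to Hölder's inequality. Deducing vector-valued bounds from weighted ones goes back to Fefferman and Stein [FS]. The passage from local estimates to $\mathcal R$-bounds is in the spirit of [BK, Ku].

### Tools and conventions

Beyond elementary analysis and duality, we use three textbook facts.

1. A densely defined closed sectorial form defines an m-sectorial operator, and the adjoint form defines its adjoint [Ka, §VI.2]. In particular $A$ is densely defined, $\|T_\lambda\|_{L^2\to L^2}\le1$ for $\lambda>0$, and $T_nf\to f$ in $L^2$ as $n\to\infty$.

2. If $a,b>0$ and $a+b<d$, then [St, §V.1]
$$|\cdot|^{a-d}*|\cdot|^{b-d}=C_{a,b,d}\,|\cdot|^{a+b-d}. \tag{3}$$

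3. The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^s(\mathbb R^d)$ for $s>1$. If $k\ge0$ is radial and nonincreasing and $w\ge0$, then $k*w\le\|k\|_1\mathcal Mw$ [St, §§I.1, III.2].

Functions on $\Omega$, and their derivatives, are extended by zero. Constants in $\lesssim$ depend only on the data and on any indicated parameters. In particular, they do not depend on the size of $\Omega$.

## 2. Inequalities on the form domain

This section contains all the geometry. Note that the zero extension of $v\in C_D^\infty$ is smooth on $\mathbb R^d\setminus\Gamma$, because $\partial\Omega\setminus\Gamma\subset D$.

**Lemma 1.** *For $y\in\Omega$ and $0<r\le1$ there is a ball $B'\subset B(y,r)\setminus\Gamma$ of radius $r/(4M^2)$ such that*
$$r^{-d}\int_{B'}|v(y)-v(x)|\,dx\lesssim\int_{B(y,r)}|x-y|^{1-d}|\nabla v(x)|\,dx\qquad(v\in C_D^\infty).$$

*Proof.* Let $f$ be Lipschitz on a bounded convex open set $G$, and let $\xi\in G$. Integration along rays from $\xi$, as in [GT, Lemma 7.16], gives
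$$\int_G|f(\xi)-f(x)|\,dx\le\frac{(\operatorname{diam}G)^d}{d}\int_G|x-\xi|^{1-d}|\nabla f(x)|\,dx. \tag{4}$$
Put $\tau=r/(2M^2)$. If $B(y,\tau)$ misses $\Gamma$, apply (4) with $G=B'=B(y,\tau/2)$.

Otherwise, take the chart $\Phi:U\to Q$ at a point $x_0\in\Gamma\cap B(y,\tau)$. For $x\in U$ and $s>0$,
$$B(\Phi(x),Ms)\subset Q\quad\Longrightarrow\quad B(x,s)\subset\Phi^{-1}\big(B(\Phi(x),Ms)\big). \tag{5}$$
Indeed, suppose $x_n\in U$ converge to $x'\in B(x,s)$. Then $\Phi(x_n)$ converges to some $\xi\in B(\Phi(x),Ms)$, and $x'=\Phi^{-1}(\xi)$. Thus $U\cap B(x,s)$ is nonempty, open and closed in $B(x,s)$, and (5) follows.

Let $G=B(0,M\tau)\cap\{\xi_d>0\}$. This half-ball contains a ball of radius $M\tau/2$. By (5), the set $\Phi^{-1}(G)$ contains $y$ and a ball $B'$ of radius $\tau/2$. It lies in $\Omega\cap B(y,r)$, since $2M^2\tau=r$.

Apply (4) to $f=v\circ\Phi^{-1}$ at $\xi=\Phi(y)$ and change variables. Distances, gradients and volumes change by factors controlled by $M$ and $d$. ∎

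**Lemma 2.** *Let $v\in V$.*

(a) $\|v\|_V^2\lesssim\|v\|^2+\operatorname{Re}\mathfrak a(v,v)$.

(b) *If $0<s<\min(m,d)$, then for almost every $y$,*
$$|v(y)|\lesssim_s\int_{B(y,m)}|x-y|^{s-d}g_v(x)\,dx.$$

(c) *(Hardy's inequality.) If $2m<d$, $y\in\mathbb R^d$ and $h=1+|\cdot-y|^{-1}$, then*
$$\|h^{m-|\alpha|}\partial^\alpha v\|\lesssim\|v\|_V\qquad(|\alpha|\le m).$$

*Proof.* By Gårding's inequality, (a) reduces to $\|g_v\|\lesssim\|v\|+\|\nabla^mv\|$. By density and $C_{D_i}^\infty\subset C_D^\infty$, it suffices to prove this inequality, (b) and (c) for scalar $v\in C_D^\infty$. This class is stable under differentiation and under $v\mapsto|v|^2$.

(a) Take $B'$ from Lemma 1. Choose $\zeta\in C_c^\infty(B')$ with $\int\zeta=1$ and $|\zeta|+r|\nabla\zeta|\lesssim r^{-d}$. Integration by parts gives
$$\partial_iv(y)=\int\big(\partial_iv(y)-\partial_iv(x)\big)\zeta(x)\,dx-\int v\,\partial_i\zeta .$$
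Lemma 1, applied to $\partial_iv$, now yields
$$|\nabla v(y)|\lesssim\int_{B(y,r)}\Big(|x-y|^{1-d}|\nabla^2v(x)|+r^{-d-1}|v(x)|\Big)dx.$$
By Young's convolution inequality, $\|\nabla v\|\lesssim r\|\nabla^2v\|+r^{-1}\|v\|$ for $0<r\le1$.

Hence $n_j=\|\nabla^jv\|$ satisfies $n_j\le\eta n_{j+1}+C_\eta n_{j-1}$ for $1\le j<m$ and every $\eta>0$. By induction on $j$, also $n_j\le\eta n_{j+1}+C'_\eta n_0$ for every $\eta>0$. For the induction step, insert $n_{j-1}\le(2C_\eta)^{-1}n_j+Cn_0$ and absorb. Thus $n_j\lesssim n_0+n_m$ for all $j\le m$.

(b) Let $k(x)=|x|^{1-d}\mathbf 1_{|x|<1}$. Lemma 1 with $r=1$ gives
$$|v|\lesssim k*(|v|+|\nabla v|)\quad\text{on }\mathbb R^d. \tag{6}$$
Iterating $m$ times, we obtain $|v|\lesssim k^{*m}*g_v$. The kernel $k^{*m}$ vanishes outside $B(0,m)$. Since $k\le|\cdot|^{s/m-d}$, formula (3) gives $k^{*m}\lesssim_s|\cdot|^{s-d}$.

(c) Let $1\le j\le m$. Since $1<2j<d$, formula (3) gives $k*h^{2j}\lesssim h^{2j-1}$. Apply (6) to $|v|^2$ and integrate against $h^{2j}$:
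$$\|h^jv\|^2\lesssim\int h^{2j-1}|v|\,(|v|+|\nabla v|)\le\|h^jv\|\,\big\|h^{j-1}(|v|+|\nabla v|)\big\|.$$
The norm $\|h^jv\|$ is finite because $2j<d$. Divide by it and iterate, starting from $\partial^\alpha v$ and $j=m-|\alpha|$. ∎

## 3. The weighted energy estimate

**Lemma 3.** *For each $K\ge1$ there is $c_K\in(0,\frac12]$, depending only on $K$ and the data, with the following property. Suppose $|\lambda|=1$ and $\lambda+A$ has an inverse of norm at most $K$. Let $\sigma,\delta\in[0,c_K]$, with $\sigma=0$ if $2m\ge d$. Then for all $u\in\mathcal D(A)$ and $y\in\mathbb R^d$,*
$$\big\||\cdot-y|^{-\sigma}e^{-\delta|\cdot-y|}g_u\big\|\lesssim_K\big\|e^{-\delta|\cdot-y|}(\lambda+A)u\big\|.$$

*Proof.* **The weight.** Let $0<\eta\le1$, with $\eta=1$ if $2m\ge d$. Put
$$\ell(x)=\sqrt{|x-y|^2+\eta^2},\qquad \rho=\ell^{-\sigma}e^{-\delta\ell},\qquad H=1+\ell^{-1}.$$
The functions $\rho^{\pm1}$ are smooth, so multiplication by them preserves $V$. We have
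$$\|H^{m-|\alpha|}\partial^\alpha v\|\lesssim\|v\|_V\qquad(v\in V,\ |\alpha|\le m). \tag{7}$$
If $2m<d$, this follows from Lemma 2(c). Otherwise it holds because $H\le2$.

For $1\le|\gamma|\le m$, homogeneity in $(x-y,\eta)$ gives $|\partial^\gamma\ell|+|\partial^\gamma\log\ell|\lesssim H^{|\gamma|}$. Since $\log\rho=-\sigma\log\ell-\delta\ell$ and $\sigma+\delta\le1$, the chain rule gives
$$|\rho^{\mp1}\partial^\gamma\rho^{\pm1}|\lesssim(\sigma+\delta)H^{|\gamma|}.$$
By Leibniz' rule and (7),
$$\big\|\rho^{\mp1}\partial^\alpha(\rho^{\pm1}v)-\partial^\alpha v\big\|\lesssim(\sigma+\delta)\|v\|_V\qquad(v\in V,\ |\alpha|\le m). \tag{8}$$

Write $\mathfrak b(v,\varphi)=\lambda(v,\varphi)+\mathfrak a(v,\varphi)$. In the integrand of $\mathfrak a(\rho^{-1}v,\rho\varphi)$, multiply the first derivative factor by $\rho$ and the second by $\rho^{-1}$. Then (8) gives
$$|\mathfrak b(\rho^{-1}v,\rho\varphi)-\mathfrak b(v,\varphi)|\lesssim(\sigma+\delta)\|v\|_V\|\varphi\|_V\qquad(v,\varphi\in V). \tag{9}$$

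**The test function.** Let $f=(\lambda+A)u$ and $v=\rho u$. Put
$$\chi=(\bar\lambda+A^*)^{-1}v,\qquad \varphi=v+(1-\bar\lambda)\chi.$$
We have $\|\chi\|\le K\|v\|$ and $\|A^*\chi\|\le(K+1)\|v\|$. Since $\mathfrak a(\chi,\chi)=(\chi,A^*\chi)$, Lemma 2(a) gives $\|\chi\|_V\lesssim_K\|v\|$. Hence $\|\varphi\|_V\lesssim_K\|v\|_V$.

Moreover $\mathfrak b(v,\chi)=\|v\|^2$, so that
$$\mathfrak b(v,\varphi)=\|v\|^2+\mathfrak a(v,v).$$
On the other hand, $\ell^{-\sigma}\le H$ and (7) give
$$|\mathfrak b(\rho^{-1}v,\rho\varphi)|=|(f,\rho\varphi)|\le\|e^{-\delta\ell}f\|\,\|H\varphi\|\lesssim\|e^{-\delta\ell}f\|\,\|\varphi\|_V.$$
Combine these two displays with Lemma 2(a) and (9):
$$\|v\|_V^2\lesssim_K\|e^{-\delta\ell}f\|\,\|v\|_V+(\sigma+\delta)\|v\|_V^2.$$
Choose $c_K$ so small that the last term can be absorbed. Using (8) once more, we get
$$\|\rho g_u\|\lesssim\|v\|_V\lesssim_K\|e^{-\delta|\cdot-y|}f\|,$$
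uniformly in $\eta$. If $2m<d$, let $\eta\to0$ and use Fatou's lemma. If $2m\ge d$, use $\sigma=0$ and $\ell\le|\cdot-y|+1$. ∎

Since $\|(1+A)^{-1}\|\le1$, Lemma 3 applies with $\lambda=K=1$. **From now on fix**
$$\sigma=\begin{cases}c_1,&2m<d,\\0,&2m\ge d.\end{cases}$$
This is the number in Theorem B.

## 4. Beyond the Sobolev exponent

**Lemma 4.** *Let $2<q<\infty$ satisfy $\frac12-\frac1q<\frac m{d-2\sigma}$, and let $0<\delta\le c_1$. For $u\in\mathcal D(A)$ and $z\in\mathbb R^d$,*
$$\|u\|_{L^q(B(z,1))}\lesssim_qF(z),\qquad\text{where }F(z)=\big\|e^{-\delta|\cdot-z|}(1+A)u\big\|.$$

*Proof.* Write $g=g_u$. Lemma 3 gives, for every $y$,
$$\int_{B(y,m+1)}|x-y|^{-2\sigma}g(x)^2\,dx\lesssim F(y)^2. \tag{10}$$
Put $\vartheta=\frac12-\frac1q$. Choose $s$ with $(d-2\sigma)\vartheta<s<\min(m,d)$, and define $b$ by
$$d-s=\frac bq+2\sigma\vartheta+\frac b2 .$$
For $b=d$ the right side would equal $d-(d-2\sigma)\vartheta$, which exceeds $d-s$. Hence $b<d$.

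Apply Lemma 2(b), and then Hölder's inequality with $\frac1q+\vartheta+\frac12=1$. With all integrals taken over $x\in B(y,m)$,
$$|u(y)|\lesssim_q\Big(\int\frac{g^2\,dx}{|x-y|^{b}}\Big)^{1/q}\Big(\int\frac{g^2\,dx}{|x-y|^{2\sigma}}\Big)^{\vartheta}\Big(\int\frac{dx}{|x-y|^{b}}\Big)^{1/2}.$$
The third factor is a finite constant, and (10) bounds the second. We have $2\vartheta q=q-2$, and $F(y)\le e^\delta F(z)$ for $y\in B(z,1)$. So for almost every such $y$,
$$|u(y)|^q\lesssim_qF(z)^{q-2}\int_{B(y,m)}|x-y|^{-b}g(x)^2\,dx.$$
Integrate over $y\in B(z,1)$, using $b<d$ and then (10) at $z$:
$$\int_{B(z,1)}|u|^q\lesssim_qF(z)^{q-2}\int_{B(z,m+1)}g^2\lesssim F(z)^q.\qquad∎$$

## 5. Proof of Theorem B

The case $p=2$ is immediate. We may assume $K\ge1$, and we put $\delta=\min(c_1,c_K)$. Constants may now also depend on $K$ and on the exponents.

### The square function estimate for $p>2$

Choose $q>p$ that still satisfies (2). Let $p_1$ and $q_1$ be the Hölder conjugates of $p/2$ and $q/2$, so that $1<q_1<p_1$. For measurable $w\ge0$ on $\mathbb R^d$ put
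$$w^*=\big(\mathcal M(w^{q_1})\big)^{1/q_1}.$$
By the maximal theorem, $\|\mathcal Mw^*\|_{p_1}\lesssim\|w\|_{p_1}$.

Let $\lambda\in\Sigma$, $f\in L^2$ and $u=T_\lambda f$. Then
$$(\lambda+A)u=\lambda f,\qquad (1+A)u=\lambda f+(1-\lambda)u. \tag{11}$$

**Case $|\lambda|=1$.** Lemma 3, without the singular factor, gives $\|e^{-\delta|\cdot-z|}u\|\lesssim\|e^{-\delta|\cdot-z|}f\|$. By (11) and Lemma 4,
$$\|u\|_{L^q(B(z,1))}\lesssim\|e^{-\delta|\cdot-z|}f\|.$$
Average over unit balls and use Hölder's inequality on each:
$$
\begin{aligned}
\int|u|^2w&=\frac1{|B(0,1)|}\int_{\mathbb R^d}\int_{B(z,1)}|u|^2w\,dx\,dz\\
&\lesssim\int_{\mathbb R^d}\|u\|^2_{L^q(B(z,1))}\,w^*(z)\,dz\lesssim\int|f|^2\,\big(e^{-2\delta|\cdot|}*w^*\big).
\end{aligned}
$$
Therefore
$$\int_\Omega|T_\lambda f|^2w\lesssim\int_\Omega|f|^2\,\mathcal Mw^*. \tag{12}$$

**Case $|\lambda|>1$.** Let $t=|\lambda|^{1/(2m)}>1$ and $Jf=f(\cdot/t)$. Consider the operator $\tilde A$ on $t\Omega$, with Dirichlet parts $tD_i$ and coefficients $\mu(\cdot/t)$. It has the same data as $A$: the new charts are $t\Phi(\cdot/t)$, restricted to the preimage of $Q$.

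We have $\tilde A=|\lambda|^{-1}JAJ^{-1}$, so
$$JT_\lambda J^{-1}=\tilde\lambda(\tilde\lambda+\tilde A)^{-1},\qquad \tilde\lambda=\lambda/|\lambda|.$$
This operator has norm at most $K$, so the first case applies to it. Since $\mathcal M$ commutes with dilations, (12) holds for $T_\lambda$ with the same constant.

**Case $|\lambda|<1$.** By (11), $\|(1+A)u\|\le(1+2K)\|f\|$. Cover $\Omega$ by finitely many unit balls. Lemma 4 then gives $\|u\|_p\lesssim_\Omega\|f\|$, and hence
$$\int_\Omega|T_\lambda f|^2w\lesssim_\Omega\|w\|_{p_1}\int_\Omega|f|^2.$$

Now let $\|w\|_{p_1}\le1$ and put $W=1+\mathcal Mw^*$. The three cases show that
$$\int_\Omega|T_\lambda f|^2w\lesssim_\Omega\int_\Omega|f|^2W\quad(\lambda\in\Sigma),\qquad \|W\|_{L^{p_1}(\Omega)}\lesssim_\Omega1.$$
The weight $W$ does not depend on $\lambda$, so we can sum. For finitely many $\lambda_n\in\Sigma$ and $f_n\in L^p\subset L^2$,
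$$\int_\Omega\sum_n|T_{\lambda_n}f_n|^2\,w\lesssim_\Omega\int_\Omega\sum_n|f_n|^2\,W\lesssim_\Omega\Big\|\sum_n|f_n|^2\Big\|_{p/2}.$$
Taking the supremum over $w$ proves (1) for the family $\{T_\lambda:\lambda\in\Sigma\}$.

### The operator $A_p$ for $p>2$

The operator $A_p$ is closed, because $A$ is closed and $L^p$ embeds in $L^2$. For $\lambda\in\Sigma$, estimate (1) shows that $(\lambda+A)^{-1}$ maps $L^p$ boundedly into itself. Its restriction to $L^p$ is therefore the inverse of $\lambda+A_p$.

For density, take $\Sigma=(0,\infty)$ and $f\in L^p$. The functions $T_nf\in\mathcal D(A_p)$ are bounded in $L^p$ and converge to $f$ in $L^2$. Hence they converge to $f$ weakly in $L^p$. The subspace $\mathcal D(A_p)$ is thus weakly dense, and so it is dense.

### The case $p<2$

Condition (2) is invariant under $p\mapsto p'$, and $A^*$ has the same data as $A$. Apply what we have proved to $A^*$, the exponent $p'$ and the set $\{\bar\lambda:\lambda\in\Sigma\}$. By the duality of $L^p(\ell^2)$ and $L^{p'}(\ell^2)$, the operators $T_\lambda$, $\lambda\in\Sigma$, extend to an $\mathcal R$-bounded family on $L^p$.

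Fix $\lambda\in\Sigma$, and let $R$ be the extension of $(\lambda+A)^{-1}$ to $L^p$. The range of its adjoint is the dense subspace $\mathcal D((A^*)_{p'})$, so $R$ is injective. The graph of $A$ is $\{(Rf,f-\lambda Rf):f\in L^2\}$. Its closure in $L^p\times L^p$ is
$$\{(Rf,\,f-\lambda Rf):f\in L^p\},$$
and this is a graph because $R$ is injective. Thus $A_p$ exists and is closed (we may always take $\Sigma=\{1\}$ for this), and $R=(\lambda+A_p)^{-1}$. Finally, $\mathcal D(A_p)$ contains $\mathcal D(A)$, which is dense in $L^2$ and hence in $L^p$. ∎
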